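\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\sequent}[2]{#1\longrightarrow #2}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Aux}{\mathrm{Aux}}

\begin{document}

\begin{center}
{\large\bf Cut-Free Sequent Proofs Do Not Simulate Resolution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\small
A cut-free sequent proof can only take apart formulas that are present
in the sequent being proved, whereas resolution can argue by cases on
any variable. It is an old question whether cut-free proofs
polynomially simulate resolution on sets of clauses when derived
sequents may be reused. We show that they do not. We describe sets of
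clauses, with at most four literals each, that have regular resolution
refutations of constant width and size $n^{O(1)}$ but whose cut-free
refutations need $2^{\Omega(n)}$ distinct sequents. The bound holds
however the literals of each clause are ordered and bracketed. The
argument uses a calculus that recalls the idea, known from the study of uniform proofs,
that classical reasoning by cases can be replaced by restarting the
original goal under stronger assumptions. We show that a small cut-free
refutation of our clauses would yield a proof by restarts that
remembers few assumptions, and that no such proof exists.\par}

\section{Introduction}

Resolution and Gentzen's cut-free sequent calculus underlie many
procedures for proof search in classical logic. The comparison of their
efficiency goes back to Cook and Reckhow \cite{CR74}. If sequent proofs
must be trees, resolution is known to be superior; see
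\cite{Urq95,APU06}. The situation is different if a sequent, once
derived, can be used any number of times, so that proofs are directed
acyclic graphs. Whether such proofs polynomially simulate resolution on
sets of clauses is left open in Urquhart's survey \cite{Urq95}, and
Arai \cite{Arai98} counts the question among the major open problems in
the theory of automated theorem proving.

What the cut-free calculus lacks is the ability to argue by cases on a
variable. Suppose that we can refute both $p,\Gamma$ and
$\neg p,\Gamma$. A cut combines the two refutations at once. Without
cut, we can still follow the first refutation as though $p$ had been
assumed. At a point where it really uses $p$, it has obtained $\neg p$,
and we can then abandon it and begin the second one. This is a
\emph{restart}, a device introduced by Gabbay \cite{Gab85} and Loveland
\cite{Lov91}. Nadathur \cite{Nad98} has shown that, for a large
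fragment of classical logic, every nonconstructive step in a proof can
be traded for such a return to the original goal. His argument depends
on the fact that assumptions only become stronger along a branch, so
that nothing is lost by starting over. A small proof, however, cannot
afford to keep all its assumptions, since branches are shared only when
they have forgotten what distinguished them. One can thus
ask how much a proof by restarts must remember.

We answer the simulation question negatively. We first describe
clauses that have resolution refutations of constant width but for
which every proof by restarts must at some point hold $n-1$ literals.
We then encode them in a set $H_n$ of $n^{O(1)}$ clauses with at most
four literals each. The set $H_n$ remains easy for resolution, and any
cut-free refutation of it with fewer than $e^{(n-1)/960}$ sequents
yields a proof by restarts that holds fewer literals than are needed.
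The size of a cut-free proof can depend heavily on how disjunctions are
bracketed \cite{Mas00,APU06}. Our encoding is designed so that the
lower bound holds for every way of writing each clause as a formula.

The closest earlier work is that of Arai. The preprint \cite{Arai98}
claims a quasi-polynomial simulation of resolution. Our theorem applies
to the calculus used there and shows that this claim is incorrect. The
later paper \cite{Arai00} states polynomial simulations for regular
resolution and for clauses of bounded length.\footnote{We rely for this
on the abstract of \cite{Arai00}. No result of either paper is used in
our proofs.} By our theorem, neither holds for Gentzen's rules with one
formula for each clause. A simulation for clauses of bounded length
does hold if a clause is treated as a set from which any literal may be
detached, as we recall at the end of Section~\ref{sec:relating}. In a
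related direction, Hwang and Mitchell \cite{HM05} have separated
branching on all the values of a constraint variable from branching on
one value and its negation. We also use three standard techniques:
adversary families in the style of Atserias and Dalmau \cite{AD08},
random restrictions that remove wide lines \cite{BP96}, and encodings
in which selector variables choose the variables that matter
\cite{DR03,AMO15}.

\section{Logical preliminaries}

We work in propositional logic. A literal is a variable or a negated
variable, and $\bar l$ is the complement of the literal $l$. A set of
literals is \emph{consistent} if it contains no complementary pair. A
clause is a finite consistent set of literals, which we write as a
disjunction. The resolution rule derives $C\lor D$ from $C\lor p$ and
$D\lor\neg p$, and a resolution refutation is a derivation of the empty
clause. Its size is the number of its clauses and its width is the
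largest number of literals in any of them. It is \emph{regular} if no
variable is resolved on twice along a path.

A sequent calculus operates on formulas rather than sets. A
\emph{writing} of a nonempty clause is a formula built from its
literals by binary disjunction, with each literal used exactly once. A
\emph{presentation} of a set of clauses is a set of formulas consisting
of one writing of each clause. We prove our lower bound for the
following liberal notion of derivation.

\begin{definition}\label{def:cutfree}
A \emph{cut-free refutation} of a set $\Gamma$ of formulas is a
sequence of finite sets of formulas, called \emph{lines}, that ends
with $\Gamma$ and in which each line $S$ is justified in one of the
following ways.
\begin{enumerate}
\item (Axiom) $S$ contains a variable and its negation.
\item (Thinning) $S$ includes an earlier line.
\item ($\lor$-L) $S$ contains a formula $A\lor B$, and there are
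earlier lines $S_1\subseteq S\cup\{A\}$ and $S_2\subseteq S\cup\{B\}$.
\end{enumerate}
\end{definition}

Let $\Gamma$ be a presentation and consider a cut-free proof of
$\sequent{\Gamma}{}$ in Gentzen's calculus LK, not necessarily in tree
form. Discard the sequents that do not contribute to the last one. By
the subformula property, the remaining succedents contain only
variables. Replace each sequent $\sequent{\Sigma}{\Pi}$ by the set
$\Sigma\cup\{\neg p\mid p\in\Pi\}$. Initial sequents become axioms,
structural rules and $\neg$-L become thinnings, and $\lor$-L keeps its
form. We thus get a cut-free refutation with no more lines than the
proof had sequents. The same is true if $\Gamma$ is given as a single
conjunction, since we may replace each conjunction by its conjuncts. By
duality, it is also true of proofs of the corresponding tautology in
disjunctive normal form. Finally, a rule that splits a clause into all
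its $k$ literals at once, as in \cite{Arai98}, amounts to $k-1$ uses of
$\lor$-L.

Our second notion of derivation is one in which the only things assumed
along a branch are literals. We write $G$ for the original goal, which
here is $\bot$.

\begin{definition}\label{def:restart}
Let $F$ be a set of clauses. A \emph{restart proof} from $F$ is a
derivation of sequents $\sequent{\Delta}{G}$, where $\Delta$ is a set
of literals. The axioms are the sequents in which $\Delta$ is
inconsistent, and the rules are
\[
\frac{\sequent{l_1,\Delta}{G}\quad\cdots\quad\sequent{l_m,\Delta}{G}}
     {\sequent{\Delta}{G}}\ \mbox{SPLIT}
\qquad\qquad
\frac{\sequent{\Delta'}{G}}{\sequent{\Delta}{G}}\ \mbox{FORGET}
\]
where $l_1\lor\cdots\lor l_m\in F$ and $\Delta'\subseteq\Delta$. The
proof has \emph{memory at most $w$} if $|\Delta|\le w$ in every use of
SPLIT.
\end{definition}

The SPLIT rule is the rule $\lor$-L$_G$ of \cite{Nad98} in the form
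where every alternative returns to the original goal. The FORGET rule
makes it possible to measure how many of the accumulated assumptions
are needed.

\section{The memory needed by restarts}

The clauses of this section describe a walk through a layered graph. At
each node one guesses a fact about the variables of that node, and the
next node depends on the guess. The guess is examined only after the
following guess has been made. Intuitively, correcting a guess then
requires a return to the previous node, where the guess may also turn
out to be wrong, and so the whole walk has to be remembered.

Fix $n\ge2$. There is one node $o$ on level $0$, and there are $n$
nodes on each of the levels $1,\ldots,n$. The nodes on level $n$ are
called \emph{final}. Each nonfinal node $u$ has variables
$x_{u,1},\ldots,x_{u,n-1}$. For $1\le b\le n$, let
\[ W(u,b)\ =\ x_{u,b-1}\lor\neg x_{u,b}, \]
omitting the first literal if $b=1$ and the second if $b=n$. We read
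this clause as saying that the guess $b$ at $u$ is wrong. The clauses
$W(u,1),\ldots,W(u,n)$ yield the empty clause by resolving on
$x_{u,1},\ldots,x_{u,n-1}$ in turn. On the other hand, let $\alpha_b$
be the assignment that makes $x_{u,i}$ true exactly when $i\ge b$. Then
$\alpha_b$ satisfies $W(u,b')$ for every $b'\ne b$.

We also have a variable $r_{u,b,v}$ for each nonfinal node $u$, each
guess $b$ and each node $v$ on the level after that of $u$.

\begin{definition}
The set $P_n$ consists of the following clauses, for all guesses $b,b'$
and all nodes $u,v$ on consecutive levels:
\begin{align}
&\textstyle\bigvee_{w} r_{o,b,w}, \label{start}\\
&\textstyle\neg r_{u,b,v}\lor W(u,b)\lor\bigvee_{w} r_{v,b',w}
   &&\mbox{if $v$ is not final,}\label{step}\\
&\neg r_{u,b,v}\lor W(u,b) &&\mbox{if $v$ is final.}\label{stop}
\end{align}
Here $w$ ranges over the $n$ nodes of the appropriate level.
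\end{definition}

Let $\Delta$ be a set of literals over these variables. A node $u$ is
\emph{marked} if $\Delta$ contains a literal on some $x_{u,i}$. There
is an \emph{edge} from $u$ to $v$ with label $b$ if
$r_{u,b,v}\in\Delta$. A node is \emph{reachable} if a possibly empty
path of edges leads to it from $o$.

\begin{definition}\label{def:safe}
A consistent set $\Delta$ is \emph{safe} if
\begin{enumerate}
\item for each nonfinal node $u$ there is a $b$ such that $\alpha_b$
satisfies all the literals of $\Delta$ on the variables $x_{u,i}$ and
no edge leaving $u$ has label $b$, and
\item no marked node is reachable.
\end{enumerate}
\end{definition}

The empty set is safe, and so is every subset of a safe set.

\begin{lemma}\label{lem:extend}
Let $\Delta$ be safe with $|\Delta|\le n-2$. Then each clause of $P_n$
contains a literal $l$ such that $\Delta\cup\{l\}$ is safe.
\end{lemma}

\begin{proof}
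We first show that if $v$ is unmarked and nonfinal and $b'$ is any
guess, then $\Delta\cup\{r_{v,b',w}\}$ is safe for some $w$. Choose $w$
on the level after $v$ so that $w$ is unmarked, no edge leaves $w$, and
$\neg r_{v,b',w}\notin\Delta$. This is possible because each literal of
$\Delta$ excludes at most one of the $n$ nodes. The enlarged set is
consistent. Condition~1 needs checking only at $v$. There it holds
because $v$ is unmarked and at most $n-1$ labels are in use.
Condition~2 holds because the only node that can have become reachable
is $w$.

The node $o$ is reachable and hence unmarked, so this takes care of the
clauses (\ref{start}). Consider a clause (\ref{step}) or (\ref{stop}).
If $r_{u,b,v}\notin\Delta$, we take $l=\neg r_{u,b,v}$, which affects
neither marks nor edges. If $v$ is unmarked and nonfinal, we use the
first paragraph.

In the remaining case, $r_{u,b,v}\in\Delta$ and $v$ is marked or final.
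Then $v$ is not reachable. If $v$ is marked, this is condition~2. If
$v$ is final, a path to it would need $n$ edges. As there is an edge
from $u$ to $v$, the node $u$ is not reachable either. Let $b^*$ be the
guess that condition~1 provides for $u$. We have $b^*\ne b$, and so
$\alpha_{b^*}$ satisfies some literal $l$ of $W(u,b)$. The set
$\Delta\cup\{l\}$ is consistent and satisfies condition~1 with the same
$b^*$. It satisfies condition~2 because the only node that can have
become marked is $u$.
\end{proof}

We next replace the clauses of $P_n$ by short ones. For $m\ge2$, the
\emph{chain} of the literals $l_1,\ldots,l_m$ is the set of clauses
\[ \neg d_{i-1}\lor l_i\lor d_i\qquad(1\le i\le m), \]
where $d_1,\ldots,d_{m-1}$ are new variables and the literals
$\neg d_0$ and $d_m$ are omitted.

\begin{definition}\label{def:F}
The set $F_n$ is obtained by replacing each clause
$C=l_1\lor\cdots\lor l_m$ of $P_n$, with its literals in the order
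displayed, as follows. Take literals $c_1,\ldots,c_m$ on new variables,
where $c_i$ is negated exactly when $l_i$ is. Replace $C$ by the
\emph{port clauses} $l_i\lor c_i$ together with the chain of
$\bar c_1,\ldots,\bar c_m$.
\end{definition}

We call the variables of $P_n$ \emph{main} variables, those of the
$c_i$ \emph{ports} and those introduced by these chains \emph{links}.
The variable of $l_i$ is the \emph{owner} of the variable of $c_i$.
Every clause of $F_n$ has two or three literals. Main variables occur
only in port clauses, and each port or link occurs in exactly two
clauses. There are $O(n^6)$ clauses and variables in all.

\begin{lemma}\label{lem:resF}
The set $F_n$ has a regular resolution refutation of size $O(n^6)$ and
width at most $6$ in which no derived clause contains a port.
\end{lemma}

\begin{proof}
Resolving on the ports gives the chain of each clause of $P_n$. Let
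$E(u,b,v)$ be $\neg r_{u,b,v}\lor W(u,b)$. We derive these clauses by
downward induction on the level of $v$. If $v$ is final, we resolve on
the links in the chain of (\ref{stop}). Otherwise, fix $b'$ and take
the chain of (\ref{step}). For each $w$, resolve the member containing
$r_{v,b',w}$ with $E(v,b',w)$. Then resolve on the links in order. The
result is $E(u,b,v)\lor W(v,b')$, and each intermediate clause has at
most six literals. From these $n$ clauses we get $E(u,b,v)$ by
resolving on $x_{v,1},\ldots,x_{v,n-1}$. The same steps applied to
(\ref{start}) give the clauses $W(o,b)$ and then the empty clause.

A path upward from $E(u,b,v)$ resolves on distinct variables $x_{v,i}$
and then on distinct links of one clause with parameters $u,b,v$. It
may next resolve on one variable $r_{v,b',w}$. After this it either
ends with a port or continues from $E(v,b',w)$. Paths from the empty
clause begin in the same way. Since the levels increase, the refutation
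is regular.
\end{proof}

\begin{theorem}\label{thm:memory}
There is no restart proof of $\sequent{}{G}$ from $F_n$ with memory at
most $n-2$.
\end{theorem}

\begin{proof}
In the notation of Definition~\ref{def:F}, let
\[ \Aux(C,j)=\{\bar c_j\}\cup\{c_i\mid i\ne j\}\cup\{d_i\mid i<j\}
   \cup\{\neg d_i\mid i\ge j\}. \]
Each of the clauses that replace $C$ has a literal in
$\Aux(C,j)\cup\{l_j\}$. Call a set $\Delta$ of literals
\emph{acceptable} if
\[ \Delta\subseteq\Delta_0\cup\bigcup_{C\in\mathcal C}\Aux(C,j_C) \]
for some safe $\Delta_0$, some $\mathcal C\subseteq P_n$ and some
indices $j_C$ such that the $j_C$-th literal of each $C\in\mathcal C$
lies in $\Delta_0$. Acceptable sets are consistent, their subsets are
acceptable, and the empty set is acceptable.

Let $\Delta$ be acceptable with $|\Delta|\le n-2$. Each member of
$\Delta$ is accounted for by one literal of $\Delta_0$ and at most one
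clause of $\mathcal C$. After discarding the rest, we may assume that
$|\Delta_0|\le n-2$. Now take a clause of $F_n$, say one of those that
replace $C$. If $C\notin\mathcal C$, Lemma~\ref{lem:extend} lets us add
a literal of $C$ to $\Delta_0$ and add $C$ to $\mathcal C$. The given
clause then has a literal $l$ in $\Delta_0\cup\Aux(C,j_C)$, and
$\Delta\cup\{l\}$ is acceptable.

Thus, in a proof with memory at most $n-2$, an inference whose lower
sequent has an acceptable antecedent has an upper sequent of the same
kind. Starting from $\sequent{}{G}$, we would reach an axiom with an
acceptable antecedent, which is impossible.
\end{proof}

\section{An encoding of the clauses}

Theorem~\ref{thm:memory} does not by itself bound the size of cut-free
refutations. A small refutation may have lines with many literals, and
its lines may also contain disjunctions that have been only partly
taken apart. We therefore hide each variable of $F_n$ in a large pool.
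A port is given the same pool as its owner. In consequence, a single
formula has to serve for a port clause in two ways, with the roles of
its variables exchanged, and its bracketing cannot suit both.

Let $M$ be the number of variables of $F_n$. Give each main variable or
link $v$ a \emph{pool} $Z(v)$ of $16M$ new variables. For a port $c$
with owner $y$, let $Z(c)=Z(y)$. A \emph{placement} of a set of
variables is a map $\theta$ on that set with $\theta(v)\in Z(v)$. If
$\theta$ is injective, $\theta C$ is the result of renaming the
variables of the clause $C$ by $\theta$. We introduce a \emph{selector}
$s_{v,z}$ for each $v$ and each $z\in Z(v)$, and we let
$\Sel(\theta)$ be the disjunction of the literals
$\neg s_{v,\theta(v)}$ over the domain of $\theta$.

\begin{definition}\label{def:H}
The set $H_n$ consists of the following clauses.
\begin{enumerate}
\item[(H1)] For each variable $v$ of $F_n$, the chain of the selectors
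$s_{v,z}$ with $z\in Z(v)$.
\item[(H2)] For each $C\in F_n$ and each placement $\theta$ of the
variables of $C$, the clause $\Sel(\theta)\lor g_{\theta C}$ if
$\theta$ is injective, and the clause $\Sel(\theta)$ otherwise.
\item[(H3)] For each clause $D=\theta C$ that arises in (H2), the
clause $\neg g_D\lor D$.
\end{enumerate}
The \emph{guard} $g_D$ is a new variable that depends only on the set
of literals $D$.
\end{definition}

The set $H_n$ has $n^{O(1)}$ clauses, each with at most four literals,
and it can be constructed in time polynomial in $n$.

\begin{lemma}\label{lem:resH}
The set $H_n$ has a regular resolution refutation of size $n^{O(1)}$
and width at most $14$.
\end{lemma}

\begin{proof}
For each clause $E$ in the refutation of Lemma~\ref{lem:resF} and each
injective placement $\theta$ of its variables, we derive
$\Sel(\theta)\lor\theta E$. If $E\in F_n$, we resolve (H2) with (H3).

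Suppose that $E$ is obtained by resolving on $v$, and let $z\in Z(v)$.
If $\theta$ remains injective when $v$ is placed at $z$, we resolve on
$z$ the clauses already derived for the two premises. This gives
$\Sel(\theta)\lor\neg s_{v,z}\lor\theta E$. Otherwise, since $E$
contains no port, $v$ must be a port whose owner $y$ occurs in $E$ and
has $\theta(y)=z$. In this case (H2) provides the subclause
$\neg s_{y,z}\lor\neg s_{v,z}$. We resolve each of these clauses with
the corresponding member of the chain (H1) for $v$, and then resolve on
the new variables of that chain in order. The result is
$\Sel(\theta)\lor\theta E$. No clause has more than $2\cdot6+2$
literals, and there are at most $(16M)^6$ placements for each $E$.

A path in the new refutation follows a path in the old one. In place of
a step on $v$, it resolves on distinct variables of the chain (H1) for
$v$ and on at most one member of $Z(v)$. It may end with one guard. The
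pools of distinct main variables and links are disjoint. A port is
resolved on only at the last step of an old path, and the pool variable
used for it differs from the one used for its owner. The new refutation
is therefore regular.
\end{proof}

\section{Relating cut-free refutations and restart proofs}
\label{sec:relating}

Fix an arbitrary presentation $\Gamma$ of $H_n$. We first select, in
each pool, some variables on which the bracketing of $\Gamma$ is
favorable to us.

Let $y$ be a main variable, let $z$ and $z'$ be distinct members of
$Z(y)$, and let $\pm$ be one of the two signs. Main variables occur in
$P_n$ with both signs, so the clause $D=\pm z\lor\pm z'$, with the same
sign in both places, is a placed port clause. We say that $z'$
\emph{shields} $z$ for this sign if the writing of $\neg g_D\lor D$ in
$\Gamma$ has no subformula whose literals are exactly $\neg g_D$ and
$\pm z'$. A writing of three literals has only one subformula with two
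literals. Hence at least one of $z$ and $z'$ shields the other.

\begin{lemma}\label{lem:cand}
We can choose $v^0,v^1\in Z(v)$ for each main variable or link $v$, and
$c^{e,f}\in Z(c)$ for each port $c$ and all $e,f\in\{0,1\}$, so that
all the chosen variables are distinct and the following holds. If $c$
has owner $y$, then $c^{e,f}$ shields $y^e$ for the sign used in the
port clause of $c$.
\end{lemma}

\begin{proof}
The choice for links is arbitrary. Fix a main variable $y$, and call a
member of $Z(y)$ poor for a sign if fewer than $4M$ variables shield it
for that sign. If $t$ members are poor for one sign, counting the pairs
among them gives $t(t-1)/2\le t(4M-1)$, so that $t\le8M-1$. At least
two of the $16M$ members are therefore poor for neither sign. Take
these as $y^0$ and $y^1$, and choose the variables $c^{e,f}$ one at a
time. Fewer than $4M$ members of the pool are chosen in all, so an
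unused shield is always available.
\end{proof}

We call the variables chosen for $v$ its \emph{candidates}. For each
variable $v$ of $F_n$, choose two bits $e_v$ and $a_v$, all uniformly
and independently. Let $\theta(v)=v^{e_v}$ for a main variable or link,
and let $\theta(c)=c^{e_y,e_c}$ for a port $c$ with owner $y$. Then
$\theta$ is an injective placement. Define a partial assignment $\rho$
as follows.
\begin{enumerate}
\item The variables $\theta(v)$ are unassigned. The other candidates of
$v$ have the value $a_v$. All remaining pool variables are false.
\item The selector $s_{v,z}$ is true exactly when $z=\theta(v)$. The
other variables of the chains (H1) are set so as to satisfy those
chains.
\item The guard $g_D$ is true if $D=\theta C$ for some $C\in F_n$, and
also if a literal of $D$ was made true in the first step. Otherwise it
is false.
\end{enumerate}
A disjunction is \emph{true} if $\rho$ makes one of its literals true,
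and \emph{false} if $\rho$ makes all of them false. Every member of
$\Gamma$ is true except for the writings of the clauses
$\neg g_{\theta C}\lor\theta C$, which we call \emph{active}.

We will use the fact that any one candidate of $v$ can be forced to
either truth value by fixing only $e_v$ and $a_v$. For $v^e$ we take
$e_v=1-e$, and for $c^{e,f}$ we take $e_c=1-f$. In both cases the
second bit is the desired value.

\begin{definition}
A clause is \emph{possible} if it equals $\theta C$ for some
$C\in F_n$ and some outcome of the random bits. A \emph{fragment} is a
subformula of the writing of $\neg g_D\lor D$, for a possible $D$, that
contains some but not all of the literals of $D$. Literals are regarded
here as having no proper subformulas. A set $S$ of formulas
\emph{mentions} a variable $v$ of $F_n$ if a candidate of $v$ occurs in
a fragment that belongs to $S$.
\end{definition}

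These notions do not depend on the outcome of the bits.

\begin{lemma}\label{lem:kill}
If $S$ mentions $t$ variables, then the probability that no member of
$S$ is false is at most $e^{-t/960}$.
\end{lemma}

\begin{proof}
For each mentioned variable $v$, choose a fragment $B_v\in S$ that
contains a candidate of $v$. Let $D_v$ be a possible clause from which
$B_v$ arises, and let $C_v$ be the corresponding clause of $F_n$. Let
$U_v$ be $\{v\}$ if $B_v$ is a single literal, and the set of variables
of $C_v$ otherwise. Thus $|U_v|\le3$.

There is a setting of the bits $e_u,a_u$ for $u\in U_v$ that makes
$B_v$ false whatever the other bits are. This is clear if $B_v$ is a
literal. Otherwise, force the literals of $D_v$ that occur in $B_v$ to
be false and the other literals of $D_v$ to be true. There is at least
one literal of the second kind, so $g_{D_v}$ is true. Hence $B_v$ is
false whether or not it contains $\neg g_{D_v}$. The setting has
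probability at least $4^{-3}$.

We claim that each variable lies in at most five of the sets $U_v$. A
port or link occurs in only two clauses, and these contain at most five
variables between them, so the claim holds for it. A main variable $y$
can lie only in $U_y$. For suppose that $y\in U_v$ with $v\ne y$. Then
$C_v$ is a port clause, $v$ is its port, and
$D_v=\pm y^e\lor\pm v^{e,f}$ for some $e$ and $f$. The fragment $B_v$
contains $\pm v^{e,f}$, omits $\pm y^e$ and is not a single literal.
Its literals are therefore exactly $\neg g_{D_v}$ and $\pm v^{e,f}$.
This contradicts the fact that $v^{e,f}$ shields $y^e$.

Each $U_v$ thus meets at most $15$ of the sets, itself included, and we
can greedily choose at least $t/15$ pairwise disjoint ones. The
corresponding settings are independent events. The probability that
none of them occurs is at most $(1-1/64)^{t/15}\le e^{-t/960}$.
\end{proof}

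We now turn a cut-free refutation into a restart proof. Where the
refutation begins to take apart an active formula, the restart proof
splits the whole clause and returns to the original goal. It remembers
the chosen literal for as long as the refutation mentions its variable.

\begin{lemma}\label{lem:extract}
Suppose that, for some outcome of the bits, every line of a cut-free
refutation of $\Gamma$ either has a false member or mentions at most
$w$ variables. Then $\sequent{}{G}$ has a restart proof from $F_n$ with
memory at most $w$.
\end{lemma}

\begin{proof}
Say that a set $\Delta$ of literals of $F_n$ \emph{supports} a line $S$
if each formula in $S$ is
\begin{enumerate}
\item[(a)] true, or
\item[(b)] a subformula of an active formula that contains $\theta l$
for some $l\in\Delta$, or
\item[(c)] a subformula of the active formula for some $C\in F_n$ that
contains all the literals of $\theta C$.
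\end{enumerate}
In (b) and (c), it is the subformula that must contain these literals.
The empty set supports $\Gamma$. It is therefore enough to show that if
$\Delta$ supports a line $S$, then $\sequent{\Delta}{G}$ has a restart
proof with memory at most $w$. We use induction on the position of $S$.

We may assume that $\Delta$ is consistent. No member of a supported
line is false, so $S$ mentions at most $w$ variables. A formula that
satisfies (b) but not (c) is a fragment. Hence the literals of $\Delta$
whose variables are mentioned by $S$ already support $S$. By using
FORGET, we may assume that $|\Delta|\le w$.

The line $S$ cannot be an axiom. Indeed, if $z$ and $\neg z$ both
belong to it, then neither is false, and so neither is true. Neither
satisfies (c), since the clauses of $F_n$ have at least two literals.
So both satisfy (b), which makes $\Delta$ inconsistent because $\theta$
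is injective.

If $S$ is obtained by thinning, then $\Delta$ supports the earlier line
and the induction hypothesis applies. Suppose finally that $S$ is
obtained by $\lor$-L on $A\lor B$ from $S_1$ and $S_2$. If $A\lor B$
satisfies (a) or (b), then so does one of $A$ and $B$, and $\Delta$
supports $S_1$ or $S_2$. Otherwise $A\lor B$ satisfies (c) for some
$C$. For each $l\in C$, the literal $\theta l$ occurs in $A$ or in $B$,
and so $\Delta\cup\{l\}$ supports $S_1$ or $S_2$. The induction
hypothesis gives proofs of all the sequents $\sequent{l,\Delta}{G}$.
Since $|\Delta|\le w$, we may combine them by SPLIT.
\end{proof}

Our main result follows from these lemmas.

\begin{theorem}\label{thm:main}
For each $n\ge2$, the set $H_n$ consists of $n^{O(1)}$ clauses with at
most four literals each, and it has a regular resolution refutation of
size $n^{O(1)}$ and width at most $14$. Every cut-free refutation of
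every presentation of $H_n$ has at least $e^{(n-1)/960}$ lines.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:resH}. Suppose that some presentation
has a cut-free refutation with fewer than $e^{(n-1)/960}$ lines. By
Lemma~\ref{lem:kill} and a union bound, there is an outcome of the bits
for which every line that mentions at least $n-1$ variables has a false
member. Lemma~\ref{lem:extract} then gives a restart proof with memory
at most $n-2$, contradicting Theorem~\ref{thm:memory}.
\end{proof}

A resolution refutation translates directly into a sequent proof whose
cuts are on variables of the end-sequent. Thus, eliminating even these
cuts can increase the size of a proof from $s$ to $2^{s^{\Omega(1)}}$,
although derived sequents may be reused. In particular, the bound
$s^{2+3\log s}$ in Theorem~4 of \cite{Arai98} cannot hold. The
procedure given there removes a cut by following one branch while
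storing the context needed to resume the other. Its count of sequents
appears to overlook that a stored context may contain stored contexts
of its own. The clauses $P_n$ make this nesting deep.

It matters in Theorem~\ref{thm:main} that each clause is given as one
formula. If all its writings are supplied, any literal can be detached
from it, and a restart can be carried out as soon as the case
distinction arises. This yields the simulation for clauses of bounded
length that we attribute to \cite{Arai00}. We include a proof to make
the difference between the two settings precise.

\begin{proposition}
Let $H$ be a set of nonempty clauses with at most four literals each
that has a resolution refutation of size $s$. Then the set of all
writings of the clauses of $H$ has a cut-free refutation with $O(s|H|)$
lines.
\end{proposition}

\begin{proof}
For a clause $E$, let $E^+$ be its set of unnegated literals. Let
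$S(E)$ consist of the variables $p$ with $\neg p\in E$ and of all
writings of the nonempty clauses $C\setminus T$ with $C\in H$ and
$T\subseteq E^+$. Call $E$ open if no clause of $H$ is included in
$E^+$. We derive $S(E)$ for each open $E$ in the refutation. For the
empty clause, this is the required line.

If $E\in H$, we take apart a writing of $E\setminus E^+$ and reach
axioms. Let $E$ be the resolvent of $E_1$, which contains $p$, and
$E_2$, which contains $\neg p$. Then $E_2$ is open and
$S(E_2)\subseteq S(E)\cup\{p\}$. If $E_1$ is not open, then
$p\in S(E)$ and thinning suffices. Otherwise $S(E_1)$ has been derived,
and $p\lor B\in S(E)$ for each of the $O(|H|)$ formulas $B$ in
$S(E_1)\setminus S(E)$. We remove these formulas from
$S(E)\cup S(E_1)$ one at a time by $\lor$-L, using $S(E_2)$ as the
other premise each time.
\end{proof}

\section{Conclusion}

We have shown that Gentzen's cut-free calculus, with unrestricted reuse
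of sequents, is exponentially weaker than resolution on some sets of
clauses. This holds even against regular resolution of constant width,
and for every choice of a formula for each clause. Restarts are enough
to recover classical provability without reasoning by cases, but they
can require a long history of assumptions to be kept. Our encoding
turns the length of this history into a lower bound on proof size.

Two questions remain. We have made no attempt to optimize the encoding,
and it would be of interest to know whether the lower bound can be made
exponential in the number of clauses itself. Also, our result does not
cover the stronger calculus in which clauses are sets that may be split
arbitrarily. We do not know whether that calculus polynomially
simulates resolution on clauses of unbounded length.

\end{document}
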